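\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\def\TM{\hat{T}M}
\def\C{\mathbb{C}}
\def\U{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Metrizable sprays on a line]{Projective and Finsler metrizability: at most four metrizable sprays on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every spray $S$ and every projective factor $P\not\equiv0$, in any dimension $n\geq2$, the deformation $S-2\lambda P\C$ is Finsler metrizable for at most four values of $\lambda\in\mathbb R$. If $S$ is the geodesic spray of a Finsler function $F$ and $S(P)=0$, in particular if $P=F$, these values lie in a set $\{0,\lambda_0,-\lambda_0\}$, and this is optimal. A holonomy invariant factor can give a metrizable deformation only if it is a constant multiple of $F$. For Riemannian $F$ we determine exactly when $S-2\lambda F\C$ is metrizable.
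\end{abstract}

\maketitle

\section{Introduction}

The solutions of a homogeneous system of second order ordinary differential equations are the geodesics of a spray $S$. Changing their parameterization, with the orientation kept, replaces $S$ by $S-2P\C$, where $\C$ is the Liouville vector field and $P$ is a $1$-homogeneous function. The sprays obtained in this way form an affine space, the projective class of $S$.

The projective metrizability problem asks whether this space contains the geodesic spray of a Finsler function \cite{rapcsak,cms}. The Finsler metrizability problem asks which of its points are such sprays \cite{muzsnay}. We study how the metrizable sprays meet a line $S_\lambda=S-2\lambda P\C$, $\lambda\in\mathbb R$.

Yang \cite{yang11} treated the case where $P=F$ is projectively flat of constant flag curvature and $S$ is its geodesic spray. Bucataru and Muzsnay \cite{bm} proved, for the geodesic spray of an arbitrary $F$, that $S-2\lambda F\C$ is not metrizable for almost every $\lambda$. Their proof leaves open the values for which $-\lambda^2$ is a principal curvature, and there can be $2(n-1)$ of these. Elgendi and Muzsnay \cite{em} extended the result, with the same kind of exceptional set, to holonomy invariant factors $P$. They also raised the question of general factors. Metrizability criteria for sprays of scalar curvature are given in \cite{bm2,yang22,dy}.

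In this paper we remove all hypotheses on $S$ and on $P\not\equiv0$, and we obtain a bound that does not depend on the dimension: a line contains at most four metrizable sprays. In the settings of \cite{bm} and \cite{em}, and more generally when $S$ is metrizable and $S(P)=0$, we obtain the optimal bound, which is three. We have not been able to decide whether the optimal bound for general $P$ is three or four.

The arguments of \cite{bm,em} use the holonomy distribution and are local on the tangent bundle. Ours uses the compactness of the sphere of directions at a point, so Finsler functions must be defined in all directions, as they are in those papers. We maximize a product of powers of $P$ and of the metrizing functions, and then study the geodesic through the maximum point.

Sections \ref{sec:prelim} and \ref{sec:spray} fix the notation and recall known formulae. In Section \ref{sec:related} we derive the equations satisfied by Finsler functions whose geodesic sprays lie on a line. Section \ref{sec:rigid} contains the general bound (Theorem \ref{thm:four}), the optimal bound and the result on holonomy invariant factors (Theorem \ref{thm:three}), and the Riemannian case (Theorem \ref{thm:riem}).

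\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a connected smooth manifold of dimension $n\geq2$, and $\TM=TM\setminus\{0\}$ has induced coordinates $(x^i,y^i)$. The Liouville vector field is $\C=y^i\partial/\partial y^i$. Homogeneous means positively homogeneous in $y$, and projective factors are smooth on $\TM$. Tensor indices are $i,p,q$. A dot denotes a vertical derivative, so that $f_{.p}=\partial f/\partial y^p$ and $d_Jf=f_{.p}dx^p$.

The \emph{normal space} at $y\in\TM$ is $N=T_xM/\mathbb Ry$. A semi-basic $1$-form $\alpha=\alpha_pdx^p$ is \emph{normal} if $\alpha_py^p=0$, that is, if it takes its values in $N^*$.

A \emph{Finsler function} is a smooth, positive, $1$-homogeneous function $F$ on $\TM$ for which $g_{pq}=\frac12(F^2)_{.p.q}$ is non-degenerate. Then $g_{pq}$ is positive definite \cite{lovas}. Equivalently, $F_{.p.q}$ induces a positive definite form on $N$.

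\section{Sprays and related geometric objects}\label{sec:spray}

A spray is a vector field $S=y^i\partial/\partial x^i-2G^i\partial/\partial y^i$ with $2$-homogeneous coefficients $G^i$. Put $N^i_p=G^i_{.p}$ and $\delta_p=\partial/\partial x^p-N^i_p\partial/\partial y^i$. A bar denotes the horizontal derivative of the Berwald connection:
\[
f_{|p}=\delta_pf,\qquad d_hf=f_{|p}dx^p,\qquad \alpha_{p|q}=\delta_q\alpha_p-N^i_{p.q}\alpha_i .
\]
The dynamical covariant derivative of a semi-basic tensor is $\nabla T=T_{|q}y^q$. The Jacobi endomorphism $R^i_p$ is defined by $[S,\delta_p]=N^i_p\delta_i+R^i_p\partial/\partial y^i$. Since $\nabla y=0$ and $R^i_py^p=0$, both act on $N$. The definitions give
\begin{align}
\nabla f_{.p}&=(Sf)_{.p}-f_{|p}, & \nabla f_{|p}&=(Sf)_{|p}+f_{.i}R^i_p,\label{com1}\\
f_{.p|q}&=f_{|q.p}, & (\nabla\alpha_p)_{.q}&=\nabla(\alpha_{p.q})+\alpha_{p|q}.\label{com2}
\end{align}

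A spray is the geodesic spray of a Finsler function $F$ if and only if $d_hF=0$. We then say that $F$ \emph{metrizes} it. In this case the \emph{principal curvatures} of $F$ are the eigenvalues of $F^{-2}R$ on $N$. A function $P$ is \emph{holonomy invariant} if $d_hP=0$, which implies $S(P)=0$.

The next proposition is known; see \cite{rapcsak,cms,shen}. The invariance of the Hessian underlies the first integrals of \cite{buc}.

\begin{prop}\label{prop:known}
A Finsler function $F$ metrizes $S-2\mathcal P\C$ if and only if
\begin{equation}\label{rap}
F_{|p}=(\mathcal PF)_{.p},
\end{equation}
the derivatives being those of $S$. In this case $S(F)=2\mathcal PF$, $\nabla F_{.p.q}=0$, and $F_{.p.i}R^i_q$ is symmetric.
\end{prop}

\begin{proof}
The deformation replaces $\delta_p$ by $\delta_p-\mathcal P\,\partial/\partial y^p-\mathcal P_{.p}\C$. This gives \eqref{rap}, and contraction with $y^p$ gives $S(F)=2\mathcal PF$. By \eqref{com1} we get $\nabla F_{.p}=F_{|p}$. By \eqref{com2}, $\nabla F_{.p.q}=F_{|p.q}-F_{|q.p}$, which vanishes by \eqref{rap}.

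For the geodesic spray of $F$, the last assertion follows from the symmetry of $g_{pi}R^i_q$ and from $F_{.i}R^i_q=0$. A projective deformation changes $R$ on $N$ by a multiple of the identity \cite[Proposition 4.4]{bm}, so the assertion holds for $S$.
\end{proof}

\section{Projectively related sprays}\label{sec:related}

Fix a spray $S$ and a $1$-homogeneous function $P\not\equiv0$. Set
\[
S_\lambda=S-2\lambda P\C,\qquad \Lambda=\{\lambda\in\mathbb R: S_\lambda\text{ is Finsler metrizable}\}.
\]
Changing the signs of $P$ and $\lambda$ if necessary, we assume that $\U=\{P>0\}$ is not empty. On $\U$ define
\[
Q=-\frac{S(P)}{2P^2},\qquad S^*=S+2QP\C .
\]
Then $S^*(P)=0$ and $S_\lambda=S^*-2(\lambda+Q)P\C$.

\emph{Until the end of the proof of Theorem \ref{thm:three}, the symbols $\nabla$, $R$, $d_h$ and the bar refer to $S^*$.} We write $T'=P^{-1}\nabla T$. A \emph{geodesic} is an open arc of an integral curve of $S^*$ in $\{P=1\}$, with parameter $t$. Along it, the prime is $d/dt$ in a parallel frame.

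Let $\lambda_j$ be distinct elements of $\Lambda$, let $F_j$ metrize $S_{\lambda_j}$, and put $\nu_j=\lambda_j+Q$. We use the following $0$-homogeneous tensors on $\U$:
\begin{gather*}
\xi_j=P\,d_J\log(F_j/P),\qquad \zeta=P\,d_JQ,\qquad \chi=P^{-1}d_hP,\\
(B_j)_{pq}=P^2F_j^{-1}(F_j)_{.p.q},\qquad \beta_{pq}=PP_{.p.q},\qquad A=P^{-2}R .
\end{gather*}
The forms $\xi_j,\zeta,\chi$ are normal. The tensors $B_j$ and $\beta$ are symmetric forms on $N$, and $B_j$ is positive definite.

Choose one of the functions $F_j$, and let $\ip{\cdot}{\cdot}$ be the inner product on $N^*$ dual to $P(F_j)_{.p.q}$. By Proposition \ref{prop:known}, it is parallel along geodesics, and $\alpha\mapsto\alpha\circ A$ is self-adjoint.

\begin{prop}\label{prop:eq}
Put $\omega=\zeta'-\chi'-2d_hQ+2Q'd_JP$. Then
\begin{align}
\xi_j'&=-\nu_j\xi_j+\zeta+\chi,\label{e1}\\
\xi_j\circ(A-Q'+\nu_j^2)&=\nu_j(\zeta-3\chi)+\omega,\label{e2}\\
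\xi_j''+\xi_j\circ A&=\omega+\zeta'+\chi'-4\nu_j\chi,\label{e3}\\
B_j'&=-2\nu_jB_j,\label{e4}\\
\beta'_{pq}&=-P_{|p.q}-P_{|q.p}.\label{e5}
\end{align}
At a zero of $\xi_j$ we have $P(\xi_j)_{p.q}=(B_j-\beta)_{pq}$. On an open set where $Q'=0$,
\begin{equation}\label{e6}
\omega=3\zeta'-\chi',\qquad \zeta''+\zeta\circ A=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $v=\log(F_j/P)$. Formula \eqref{rap} with $\mathcal P=\nu_jP$ gives
\[
d_hv=\nu_j\xi_j+2\nu_jd_JP+\zeta-\chi,\qquad S^*(v)=2\nu_jP .
\]
The first formula \eqref{com1}, applied to $v$, is \eqref{e1}. Applied to $P$, it gives $(d_JP)'=-\chi$, and then \eqref{com2} gives \eqref{e5}. The second formula \eqref{com1}, applied to $v$ and divided by $P$, reads
\[
Q'\xi_j+\nu_j\xi_j'+2Q'd_JP-2\nu_j\chi+\zeta'-\chi'=2d_hQ+2\nu_j\chi+\xi_j\circ A .
\]
Substituting \eqref{e1}, we obtain \eqref{e2}. Differentiating \eqref{e1} and using \eqref{e2}, we obtain \eqref{e3}. Formula \eqref{e4} follows from Proposition \ref{prop:known}.

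At a zero of $\xi_j$ we have $d_JF_j/F_j=d_JP/P$, so $P(\xi_j)_{p.q}=P^2v_{.p.q}=(B_j-\beta)_{pq}$. Finally, if $Q'=0$ on an open set, then \eqref{com1} for $f=Q$ gives $\zeta'=-d_hQ$ and $(d_hQ)'=\zeta\circ A$. This proves \eqref{e6}.
\end{proof}

The next proposition limits the number of forms $\xi_j$ that can vanish along a geodesic.

\begin{prop}\label{prop:zero}
Suppose that $\xi_1=\xi_2=\xi_3=0$ along a geodesic.
\begin{itemize}
\item[i)] If $Q$ is constant near this geodesic, then $\beta'=-(\nu_1+\nu_2+\nu_3)\beta$ along it.
\item[ii)] No fourth form $\xi_4$ vanishes identically along this geodesic.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{e1} and \eqref{e2}, the forms $\zeta+\chi$, $\zeta-3\chi$ and $\omega$ vanish along the geodesic. Hence so do $\zeta$ and $\chi$.

For a form $\alpha$ that vanishes along the geodesic, put $(V\alpha)_{pq}=P\alpha_{p.q}$ and $(H\alpha)_{pq}=\alpha_{p|q}$ there. Both operators commute with multiplication by functions and with endomorphisms acting on the index $p$. By \eqref{com2}, $V(\alpha')=(V\alpha)'+H\alpha$. The tensor $V\zeta=P^2Q_{.p.q}$ is symmetric. By \eqref{e5}, the symmetric part of $V\chi$ is $-\beta'/2$.

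Let $\xi_j$ vanish along the geodesic, so that $V\xi_j=B_j-\beta$. Applying $V$ to \eqref{e1} and using \eqref{e4}, we find
\[
H\xi_j=\nu_j(B_j+\beta)+E,\qquad E=\beta'+V\zeta+V\chi .
\]
Put $D_j=A-Q'+\nu_j^2$, acting on the index $p$. Applying $V$ and $H$ to \eqref{e2}, we get
\begin{align}
(B_j-\beta)D_j&=\nu_jV(\zeta-3\chi)+V\omega,\label{V}\\
(\nu_jB_j+\nu_j\beta+E)D_j&=\nu_jH(\zeta-3\chi)+H\omega.\label{H}
\end{align}
Subtract $\nu_j$ times \eqref{V} from \eqref{H}. The terms in $B_j$ cancel, and $\nu_j$ is a root of a cubic polynomial
\begin{equation}\label{cubic}
2\beta\,\nu^3+(\beta'+2V\zeta-2V\chi)\,\nu^2+(\cdots)\,\nu+(\cdots),
\end{equation}
whose tensor coefficients do not depend on $j$. As there are three distinct roots, the polynomial equals $2\beta(\nu-\nu_1)(\nu-\nu_2)(\nu-\nu_3)$. The symmetric part of the coefficient of $\nu^2$ gives i).

If there are four roots, then \eqref{cubic} vanishes identically. Thus $\beta=0$ along the geodesic, and $V\chi=V\zeta$. So $V\chi$ is symmetric and equals $-\beta'/2=0$. Now \eqref{V} says that $B_jD_j=\ell$ is independent of $j$, where we regard both sides as maps $N\to N^*$. Therefore
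\[
(B_j^{-1}-B_k^{-1})\,\ell=(\nu_j^2-\nu_k^2)\operatorname{Id}.
\]
At each point, two of the four numbers $\nu_j^2$ differ, so $\ell$ is invertible. Hence $B_j^{-1}=D_j\ell^{-1}$ is a quadratic polynomial in $\lambda_j$, and its third divided difference vanishes:
\[
\sum_{j=1}^4\frac{B_j^{-1}}{\prod_{k\neq j}(\lambda_j-\lambda_k)}=0 .
\]
By \eqref{e4}, in a parallel frame $B_j^{-1}=e^{2\int Q\,dt}e^{2\lambda_jt}C_j$ with constant matrices $C_j\neq0$. This contradicts the linear independence of the exponentials.
\end{proof}

We now study the inner products
\[
\gamma_{jk}=\ip{\xi_j}{\xi_k},\qquad u_j=\ip{\xi_j}{\chi},\qquad z_j=\ip{\xi_j}{\zeta}.
\]
Write $s=d/dt$ and, for $j\neq k$,
\[
\Delta_{jk}=(\nu_k-\nu_j)\gamma_{jk}-(u_k-z_k)+(u_j-z_j).
\]
Two distinct indices $j,k$ are called \emph{opposite} if $\nu_j+\nu_k=0$.

\begin{prop}\label{prop:gram}
Suppose that $Q'=0$ on an open set $\Omega\subset\U$, so that the $\nu_j$ are constant along each geodesic in $\Omega$.
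\begin{itemize}
\item[i)] Along these geodesics, $(s+2\nu_j)(s+2\nu_k)(s+2\nu_j+2\nu_k)\Delta_{jk}=0$.
\end{itemize}
Suppose moreover that $Q$ is constant on $\Omega$.
\begin{itemize}
\item[ii)] Consider a set of at least three indices in which, for all $j\neq k$, there is an $l\neq j,k$ with $\nu_l\neq\nu_j+\nu_k$. Then there is a function $\mu$ on $\Omega$ such that $\gamma_{jk}=\mu$ for all distinct, non-opposite $j,k$ in this set.
\item[iii)] If $\xi_l=\xi_r=0$ at a point of $\Omega$, with $l\neq r$, then $\xi_l$, $\xi_r$ and $\chi$ vanish along the geodesic in $\Omega$ through this point.
\end{itemize}
\end{prop}

\begin{proof}
Put $Y_{jk}=(s+2\nu_j)u_k-(s+2\nu_k)u_j$. By \eqref{e1}, \eqref{e2} and \eqref{e6},
\[
\ip{\xi_j}{\xi_k\circ(A+\nu_k^2)}=(3s+3\nu_j+\nu_k)z_j-(s+\nu_j+3\nu_k)u_j-\ip{\zeta+\chi}{3\zeta-\chi}.
\]
Subtract the same formula with $j$ and $k$ exchanged. Since $A$ is self-adjoint, the left side becomes $(\nu_k^2-\nu_j^2)\gamma_{jk}$, and we get
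\begin{equation}\label{g1}
(\nu_j+\nu_k)\Delta_{jk}=Y_{jk}+(3s+2\nu_j)z_j-(3s+2\nu_k)z_k .
\end{equation}
By \eqref{e1} we also have $(s+\nu_j+\nu_k)\gamma_{jk}=u_j+u_k+z_j+z_k$, and so
\[
(s+\nu_j+\nu_k)\Delta_{jk}=-Y_{jk}-(s+2\nu_j)z_j+(s+2\nu_k)z_k .
\]
The sum of the last two formulae is
\begin{equation}\label{g2}
(s+2\nu_j+2\nu_k)\Delta_{jk}=2s(z_j-z_k).
\end{equation}

Next, \eqref{e1} gives
\[
\ip{\xi_j'}{\zeta}-\ip{\xi_j}{\zeta'}=-(s+2\nu_j)z_j+2|\zeta|^2+2\ip{\chi}{\zeta}.
\]
By \eqref{e3} and \eqref{e6}, the derivative of the left side is $\ip{4\zeta'-4\nu_j\chi}{\zeta}$. Hence $\epsilon_j=sz_j-2\ip{\chi}{\zeta}$ satisfies $(s+2\nu_j)\epsilon_j=0$. The right side of \eqref{g2} is $2(\epsilon_j-\epsilon_k)$, which proves i).

Now let $Q$ be constant, so that $\zeta=0$ and $z_j=0$. By \eqref{g1} and \eqref{g2}, along a geodesic $Y_{jk}=(\nu_j+\nu_k)\Delta_{jk}$ is a constant multiple of $e^{-2(\nu_j+\nu_k)t}$. For distinct $j,k,l$, the definition of $Y$ gives
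\[
(s+2\nu_l)Y_{jk}+(s+2\nu_j)Y_{kl}+(s+2\nu_k)Y_{lj}=0 .
\]
The three exponents are distinct, so $(\nu_l-\nu_j-\nu_k)Y_{jk}=0$. Under the hypothesis of ii), all $Y_{jk}$ therefore vanish. The identity $Y_{jk}+Y_{kl}+Y_{lj}=0$ then says that the points $(\nu_j,u_j)$ of the plane lie on a line. Let $\mu$ be its slope. For non-opposite $j,k$ we have $\Delta_{jk}=0$, which means $\gamma_{jk}=\mu$.

For iii), formula \eqref{e2} gives
\[
3(\nu_r-\nu_l)\chi=\xi_l\circ(A+\nu_l^2)-\xi_r\circ(A+\nu_r^2).
\]
Thus \eqref{e1} is a homogeneous linear system of differential equations for $(\xi_l,\xi_r)$, and the claim follows.
\end{proof}

Compactness enters through the first part of the following lemma.

\begin{lem}\label{lem:crit}
\begin{itemize}
\item[i)] For real numbers $w_j$ with $\sum w_j=1$, there is a point $y_0$ with $P(y_0)=1$ at which $\sum w_j\xi_j=0$.
\item[ii)] Let vectors $\eta_b$ of a Euclidean space and real numbers $T_b,\mu$ satisfy $\sum\eta_b=0$, $\sum T_b=1$, and $\ip{\eta_b}{\eta_c}=\mu T_bT_c$ for $b\neq c$. Then $|\eta_b|^2=\mu T_b(T_b-1)$. If two of the $T_b$ exceed $1$, then $\mu=0$.
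\end{itemize}
\end{lem}

\begin{proof}
On a tangent space that meets $\U$, the $0$-homogeneous function $P/\prod F_j^{w_j}$ attains a positive maximum. Its logarithmic derivative vanishes there, which gives i).

The formula in ii) follows from $\ip{\eta_b}{\sum\eta_c}=0$. If $T_b,T_c>1$, the Cauchy--Schwarz inequality gives $\mu^2T_bT_c\leq\mu^2(T_b-1)(T_c-1)$, so $\mu=0$.
\end{proof}

\section{Parameterization-rigidity of the geodesics}\label{sec:rigid}

We first treat an arbitrary line in an arbitrary projective class.

\begin{thm}\label{thm:four}
Let $S$ be a spray and let $P\not\equiv0$ be a smooth $1$-homogeneous function on $\TM$. Then $S-2\lambda P\C$ is Finsler metrizable for at most four values of $\lambda\in\mathbb R$.
\end{thm}

\begin{proof}
Suppose that $\lambda_1<\dots<\lambda_5$ belong to $\Lambda$. Put $c_j=1/\prod_{k\neq j}(\lambda_j-\lambda_k)$. Then $\sum c_jf(\lambda_j)$ equals $0$ for polynomials $f$ of degree at most $3$, and equals $1$ for monic quartics. For a polynomial $f(\lambda)$ define
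\[
X[f]=\sum_jc_jf(\lambda_j)\xi_j,\qquad X_k=X[\lambda^k],\qquad b_{kl}=\ip{X_k}{X_l}.
\]
From \eqref{e1}, \eqref{e3} and \eqref{e2} we obtain, respectively,
\begin{align}
X[f]'&=-X[\lambda f]-QX[f] &&(\deg f\leq3),\label{x1}\\
X[f]''&=-X[f]\circ A &&(\deg f\leq2),\label{x2}\\
X[f]\circ(A-Q'+Q^2)&=-X[\lambda^2f]-2QX[\lambda f] &&(\deg f\leq2).\label{x3}
\end{align}
By \eqref{x2}, the Wronskians $\ip{X_0}{X_k'}-\ip{X_0'}{X_k}$, $k=1,2$, are constant along geodesics. By \eqref{x1}, they are
\[
W:=b_{11}-b_{02}\qquad\text{and}\qquad b_{12}-b_{03}.
\]
Since $A$ is self-adjoint, \eqref{x3} for the pairs $(X_0,X_1)$ and $(X_0,X_2)$ gives
\begin{equation}\label{hankel}
b_{12}-b_{03}=-2QW,\qquad b_{22}-b_{04}=4Q^2W .
\end{equation}

\smallskip
\emph{Choice of a point.} Choose $d\in\{2,4\}$ such that
\begin{equation}\label{nonsym}
\lambda_1+\lambda_5\neq\lambda_3+\lambda_{6-d}.
\end{equation}
Let $\sigma=\lambda-\lambda_d$ and $\tau=\sigma^2(\lambda^2+K)$ with $K>0$, and put $w_j=c_j\tau(\lambda_j)$. Then $\sum w_j=1$, and $w_j=0$ only for $j=d$. Since $c_1,c_3,c_5>0$, we can take $K$ so large that $w_1,w_3,w_5>1$. By Lemma \ref{lem:crit}, there is a point $y_0$ at which $X[\tau]=\sum w_j\xi_j=0$.

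\smallskip
\emph{Case 1: $W(y_0)=0$.} By \eqref{hankel}, at $y_0$ we have $b_{kl}=b_{0,k+l}$ for $k,l\leq2$. Hence $\ip{X[f^2]}{X_0}=|X[f]|^2$ for $\deg f\leq2$, and
\[
0=\ip{X[\tau]}{X_0}=|X[\lambda\sigma]|^2+K\,|X[\sigma]|^2 .
\]
By \eqref{x1}, both $X[\sigma]$ and $X[\sigma]'$ vanish at $y_0$. By \eqref{x2}, $X[\sigma]$ vanishes along the geodesic through $y_0$. Using \eqref{x1} three times, we get $X[\lambda^k\sigma]=0$ along it for $0\leq k\leq3$. This Vandermonde system shows that the four forms $\xi_j$, $j\neq d$, vanish along the geodesic. That contradicts Proposition \ref{prop:zero} ii).

\smallskip
\emph{Case 2: $W(y_0)\neq0$.} Let $\Omega\subset\U$ be a connected neighbourhood of $y_0$ on which $W\neq0$. The first formula \eqref{hankel} expresses $Q$ through two first integrals, so $Q'=0$ on $\Omega$.

Since $\sum c_j=\sum c_j\lambda_j=0$, for any numbers $\alpha_j$ we have
\[
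\sum_{j<k}c_jc_k(\lambda_k-\lambda_j)(\alpha_k-\alpha_j)=0 .
\]
Therefore
\begin{equation}\label{W}
W=-\sum_{j<k}c_jc_k(\lambda_k-\lambda_j)^2\gamma_{jk}=-\sum_{j<k}c_jc_k(\lambda_k-\lambda_j)\Delta_{jk}.
\end{equation}
By Proposition \ref{prop:gram} i), along each geodesic the non-zero constant $W$ is annihilated by a product of operators $s+2\nu_j$ and $s+2\nu_j+2\nu_k$. So at every point of $\Omega$ we have $\nu_j+\nu_k=0$ for some $j\leq k$. Thus $Q$ takes finitely many values on $\Omega$, and hence it is constant there.

Proposition \ref{prop:gram} ii) applies to the five indices and provides a function $\mu$. We can rewrite \eqref{W} as
\[
W=-\sum_{\substack{j<k\\ \text{opposite}}}c_jc_k(\lambda_k-\lambda_j)^2(\gamma_{jk}-\mu).
\]
Hence there are opposite indices $k,k'$ with $\gamma_{kk'}\neq\mu$ at $y_0$.

Divide the five indices into blocks: the opposite pairs and the remaining single indices. There are at least three blocks. For a block $b$, put $\eta_b=\sum_{j\in b}w_j\xi_j(y_0)$ and $T_b=\sum_{j\in b}w_j$. These satisfy the hypotheses of Lemma \ref{lem:crit} ii). We claim that $\mu(y_0)=0$.
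\begin{itemize}
\item If $\{d\}$ is a block, then $0=\ip{\xi_d}{\sum w_j\xi_j}=\mu$ at $y_0$.
\item Otherwise, at least two blocks do not contain $6-d$. Each of them contains one of $1,3,5$, so it has $T_b>1$, and the lemma gives $\mu(y_0)=0$.
\end{itemize}
It follows that $\eta_b=0$ for every block.

By \eqref{nonsym}, the four indices other than $d$ contain at most one opposite pair. So two of them, say $l$ and $r$, are opposite to no index except possibly $d$. Since $w_d=0$, we get $\xi_l=\xi_r=0$ at $y_0$. By Proposition \ref{prop:gram} iii), $\xi_l$, $\xi_r$ and $\chi$ vanish along the geodesic through $y_0$.

As $\gamma_{kk'}(y_0)\neq0$, neither $k$ nor $k'$ belongs to $\{l,r\}$. Thus $k$ is distinct from $l$ and $r$, and opposite to neither, so
\[
\ip{\xi_l-\xi_r}{\xi_k}=0\quad\text{on }\Omega .
\]
Along the geodesic, \eqref{e1} shows that $\xi_k$ is $e^{-\nu_kt}$ times a non-zero parallel form. Let $Z$ be the parallel section of $N$ dual to this form. Differentiating the last identity vertically at the points of the geodesic, we obtain $B_l(Z,Z)=B_r(Z,Z)$. By \eqref{e4}, the two sides are positive multiples of $e^{-2\nu_lt}$ and $e^{-2\nu_rt}$. This is impossible, since $\nu_l\neq\nu_r$.
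\end{proof}

For factors that are first integrals of a geodesic spray, we can say more.

\begin{thm}\label{thm:three}
Let $S$ be the geodesic spray of a Finsler function $F$, and let $P\not\equiv0$ be a smooth $1$-homogeneous function with $S(P)=0$.
\begin{itemize}
\item[i)] If $S-2aP\C$ and $S-2bP\C$ are Finsler metrizable and $a,b\neq0$, then $a=\pm b$.
\item[ii)] Suppose that $P$ is holonomy invariant and that $S-2\lambda P\C$ is Finsler metrizable for some $\lambda\neq0$. Then $P=cF$ for a constant $c$. Moreover, $-\lambda^2c^2$ is a principal curvature at every point of $\TM$, and every tangent space contains a non-zero vector at which all the principal curvatures equal $-\lambda^2c^2$.
\end{itemize}
\end{thm}

\begin{proof}
Here $Q=0$ and $S^*=S$. We label the objects by the value of $\lambda$, with $F_0=F$, and we use the inner product defined by $F$.

i) Suppose that $a\neq\pm b$. Proposition \ref{prop:gram} ii) applies to $\{0,a,b\}$, and there are no opposite indices. So $\gamma_{0a}=\gamma_{0b}=\gamma_{ab}=\mu$ on $\U$. Lemma \ref{lem:crit}, with the weights $2,2,-3$, gives a point at which $\xi_0=\xi_a=\xi_b=0$. By Proposition \ref{prop:gram} iii), these forms vanish along the geodesic through that point. By Proposition \ref{prop:zero} i), $\beta'=-(a+b)\beta$ along it.

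Let $Z\neq0$ be a parallel section of $N$ along this geodesic. Differentiating $\ip{\xi_a-\xi_b}{\xi_0}=0$ twice in the vertical direction $Z$, we get
\[
\ip{(B_a-B_b)Z}{(B_0-\beta)Z}=0 .
\]
The inner product is a positive multiple of the dual of $B_0$, so $\ip{B_aZ}{B_0Z}$ and $\ip{B_bZ}{B_0Z}$ are positive. By \eqref{e4}, the identity takes the form
\[
C_1e^{-2at}-C_2e^{-2bt}+C_3e^{-(3a+b)t}+C_4e^{-(a+3b)t}=0,\qquad C_1,C_2>0 .
\]
Since $a\neq\pm b$, the first term can cancel only if $a=3b$, and the second only if $b=3a$. This is a contradiction.

ii) Now $\zeta=\chi=\omega=0$ and $\beta'=0$ on $\U$. Formula \eqref{e2} becomes
\begin{equation}\label{eig}
\xi_\lambda\circ(A+\lambda^2)=0,\qquad \xi_0\circ A=0 .
\end{equation}
In particular, $\ip{\xi_0}{\xi_\lambda}=0$.

Let $y_0$ be a zero of $\xi_\lambda$. By \eqref{e1}, $\xi_\lambda$ vanishes along the geodesic through $y_0$. The vertical derivative of \eqref{eig} gives $(B_\lambda-\beta)(A+\lambda^2)=0$ there. In a parallel frame, $B_\lambda-\beta=e^{-2\lambda t}B_\lambda(0)-\beta(0)$, which is singular for only finitely many $t$. By continuity,
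\begin{equation}\label{scalar}
A=-\lambda^2\operatorname{Id}\ \text{ on $N$ at every zero of }\xi_\lambda .
\end{equation}
By \eqref{eig}, $\xi_0$ therefore vanishes on a neighbourhood of every zero of $\xi_\lambda$.

Take $x\in M$ such that $\Sigma=\{y\in T_xM\setminus\{0\}:P(y)=1\}$ is not empty. The tangent spaces of $\Sigma$ are naturally isomorphic to $N$, so our inner product defines a Riemannian metric on $\Sigma$. On $\Sigma$ we have $\xi_\lambda=d\log F_\lambda$ and $\xi_0=d\log F$. The function $\log F_\lambda$ is proper and bounded below on $\Sigma$. Hence its negative gradient flow exists for all positive times, and each trajectory accumulates at a zero of $\xi_\lambda$. Each trajectory thus enters an open set where $\xi_0=0$. The flow preserves $F$, because $\ip{\xi_0}{\xi_\lambda}=0$, and so it preserves $\xi_0$. Consequently $\xi_0=0$ on all of $\Sigma$.

The continuous function $P/F$ is then locally constant on the part of $T_xM\setminus\{0\}$ where it is positive. By connectedness, it is constant on $T_xM\setminus\{0\}$. It is invariant under parallel translation, so it equals a constant $c$ on $\TM$.

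Thus $\U=\TM$ and $F^{-2}R=c^2A$. The assertions on the curvature follow from \eqref{eig} and \eqref{scalar}, because $\xi_\lambda$ has a zero in every tangent space.
\end{proof}

Taking $P=F$, we obtain the optimal form of the main theorem of \cite{bm}.

\begin{corollary}\label{cor}
Let $S$ be the geodesic spray of a Finsler function $F$. There is a number $\lambda_0\geq0$ such that $S-2\lambda F\C$ is not Finsler metrizable for any $\lambda\notin\{0,\lambda_0,-\lambda_0\}$.
\end{corollary}

For Riemannian $F$, the exceptional case can be described completely. The metrizing functions below are square metrics. This class goes back to an example of Berwald \cite{berwald}, and its relation with closed conformal $1$-forms and warped products is known from the work of Shen and Yu \cite{sy}.

\begin{thm}\label{thm:riem}
Let $F$ be the norm of a Riemannian metric $g$, with geodesic spray $S$, and let $\lambda\neq0$. Then $S-2\lambda F\C$ is Finsler metrizable if and only if there is a function $\rho\in C^\infty(M)$ such that
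\begin{equation}\label{hess}
\operatorname{Hess}\rho=\lambda^2\rho\,g,\qquad |d\rho|<|\lambda|\rho .
\end{equation}
In this case it is metrized by $\widetilde F=(\lambda\rho F+d\rho)^2/F$.
\end{thm}

\begin{proof}
The bar now refers to $S$. Assume \eqref{hess} and put $L=\lambda\rho F+d\rho$. Then
\[
L_{|p}=\lambda\rho_{|p}F+\lambda^2\rho FF_{.p}=\lambda FL_{.p},
\]
so $\widetilde F_{|p}=\lambda(L^2)_{.p}=(\lambda F\widetilde F)_{.p}$. This is \eqref{rap}. Moreover, $\widetilde F=\lambda^2\rho^2(F+\theta)^2/F$, where $\theta=d\rho/(\lambda\rho)$ has norm less than $1$. Such a square metric is a Finsler function; see \cite{sy}.

Conversely, let $\widetilde F$ metrize $S-2\lambda F\C$, and put $\phi=(\widetilde F/F)^{-n/2}$. In an orthonormal frame, on the unit sphere of $T_xM$, formula \eqref{rap} gives
\[
\phi_{|p}=\lambda(\phi_{.p}-n\phi\,y_p).
\]
Define a function and a $1$-form on $M$ by integrating over the unit spheres:
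\[
\rho=\int\phi,\qquad \psi_q=\int\phi\,y_q .
\]
Since $\phi>0$, we have $|\psi|<\rho$. For a $0$-homogeneous function $f$, the divergence theorem on the sphere gives $\int f_{.p}=(n-1)\int fy_p$. Taking $f=\phi$ and $f=\phi\,y_q/F$, we get
\[
\int\phi_{.p}=(n-1)\psi_p,\qquad \int\phi_{.p}\,y_q=\int\phi\,(ny_py_q-\delta_{pq}).
\]
Parallel translation acts by isometries on the unit spheres, so we may differentiate covariantly under the integral sign. This yields $\rho_{|p}=-\lambda\psi_p$ and $\psi_{q|p}=-\lambda\rho\,\delta_{pq}$, and \eqref{hess} follows.
\end{proof}

On the hyperbolic space of curvature $-\lambda_0^2$, with $r$ the distance from a point, the function $\rho=\cosh(\lambda_0r)$ satisfies \eqref{hess} for $\lambda=\pm\lambda_0$. The three values $0,\lambda_0,-\lambda_0$ therefore all occur, and Theorem \ref{thm:three} i) and Corollary \ref{cor} are optimal in every dimension. The same function satisfies \eqref{hess} for the warped product $dr^2+\sinh^2(\lambda_0r)\,g_0$, $r>0$, over any Riemannian metric $g_0$. So for $n\geq3$ the exceptional case does not force constant curvature.

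These examples also show that the bound in Theorem \ref{thm:four} cannot be lowered below three. Whether some line contains exactly four metrizable sprays remains open.

Finally, let $t$ be the arc length of a Finsler function $F$. The deformation $S-2\lambda F\C$, $\lambda\neq0$, corresponds to the new parameter $\tilde t=e^{2\lambda t}/(2\lambda)$. By Corollary \ref{cor}, the reparameterized curves can be the geodesics of a Finsler function for at most one value of $|\lambda|$.

\end{document}
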